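\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\SPAN}{\mathrm{SPAN}}
\newcommand{\Bord}{\mathrm{Bord}}
\newcommand{\PBord}{\mathrm{PBord}}
\newcommand{\Mfd}{\mathrm{Mfd}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Cart}{\mathrm{Cart}}
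\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator*{\colim}{colim}

\title{Once-Extended Classical Topological Field Theories are $\sigma$-Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $2\le k\le d$ and all tangential structures, we classify the
symmetric monoidal functors from the $(\infty,k)$-category of
$d$-dimensional bordisms to the $(\infty,k)$-category of iterated spans in
an $\infty$-category with finite limits: they are the twisted
$\sigma$-models. The proof does not use the Cobordism Hypothesis, and for
$k<d$ the result lies outside its scope. In particular, a classical field
theory that is extended once extends uniquely down to points.

We also treat spans with local systems. For non-extended theories, we show
that the classification persists for oriented and unoriented theories with
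stable target, and that it fails for framed surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to classify the topological field theories with
values in the $(\infty,k)$-category $\Span_k(\cC)$ of iterated spans in an
$\infty$-category $\cC$ with finite limits. Haugseng \cite{Hau} constructed
these higher categories as targets for classical field theories, and proved
that all their objects are fully dualizable. Granting the Cobordism
Hypothesis, this classifies the theories that are framed and extended all
the way down to points.

We remove all three provisos. Our classification is independent of the
Cobordism Hypothesis, allows any tangential structure, and applies as soon
as the theory is defined on manifolds of codimension two. We begin by
describing the theories that occur.

\subsection{Classical Field Theories and $\sigma$-Models}
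Fix integers $1\le k\le d$ and a space $B$ with a vector bundle $\xi$ of
rank $d$, classified by $\theta\colon B\to BO(d)$. A
\emph{$\theta$-structure} on a $j$-manifold $M$ is a bundle map
$TM\oplus\mathbb R^{d-j}\to\xi$. We write $\Bord^\theta_{d,k}$ for the
symmetric monoidal $(\infty,k)$-category whose objects are closed
$(d-k)$-dimensional $\theta$-manifolds and whose $k$-morphisms are
$d$-dimensional $\theta$-bordisms with corners. The cases $k=1$, $k=2$ and
$k=d$ give non-extended, once-extended and fully extended theories.

\begin{defn}
For a functor $X\colon B\to\cC$, the \emph{$\sigma$-model}
$Z_X\colon\Bord^\theta_{d,k}\to\Span_k(\cC)$ assigns to a $\theta$-manifold
$M$ the finite limit
\[ \Gamma(M,X):=\lim\bigl(M\to B\xrightarrow{X}\cC\bigr), \]
together with its restriction maps to the faces of $M$.
\end{defn}

The construction is made precise in \S\ref{sec:discs}. If $X$ is a constant
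diagram of spaces, then $\Gamma(M,X)$ is the space of maps from $M$ to $X$.
Our main result says that there are no other extended theories.

\begin{thm}\label{thm:main}
Suppose $2\le k\le d$, or $k=d=1$. For every $\theta\colon B\to BO(d)$ and
every $\infty$-category $\cC$ with finite limits, $X\mapsto Z_X$ is an
equivalence of spaces
\[ \Map(B,\cC)\xrightarrow{\ \sim\ }
   \Map^{\otimes}\bigl(\Bord^\theta_{d,k},\Span_k(\cC)\bigr). \]
Its inverse evaluates a theory on $d$-dimensional discs.
\end{thm}

\begin{cor}\label{cor:main}
Let $\cC$ be an $\infty$-category with finite limits.
\begin{enumerate}[(i)]
\item Evaluation at the point identifies the space of framed fully extended
theories in $\Span_d(\cC)$ with the space of objects of $\cC$. The action of
$O(d)$ on this space by change of framing is trivial.
\item For $2\le k\le d$ and any $\theta$, restriction is an equivalence
\[ \Map^\otimes\bigl(\Bord^\theta_{d,d},\Span_d(\cC)\bigr)
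 \xrightarrow{\ \sim\ }
 \Map^\otimes\bigl(\Bord^\theta_{d,k},\Span_k(\cC)\bigr). \]
\end{enumerate}
\end{cor}

Part (i) is the conclusion that \cite[Corollary 12.6, Remark 12.7]{Hau}
draws from the Cobordism Hypothesis. Part (ii) says that, in every
dimension, a once-extended classical theory has a contractible space of
extensions to the point.

\subsection{Local Systems}
The classical theories of Freed, Hopkins, Lurie and Teleman \cite{FHLT} take
values in the higher category $\Span_k(\cS;\cD)$ of spans of spaces with
local systems in $\cD$, which is also constructed in \cite{Hau}. We show
that such a theory amounts to a bundle of target spaces together with a
$\cD$-valued theory on manifolds carrying a section of that bundle.

\begin{thm}\label{thm:local}
Let $k,d,\theta$ be as in Theorem~\ref{thm:main}, and let $\cD$ be a small
symmetric monoidal $(\infty,k)$-category. There is a map
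\[ \Map^\otimes\bigl(\Bord^\theta_{d,k},\Span_k(\cS;\cD)\bigr)
   \longrightarrow\iota(\cS_{/B}) \]
to the $\infty$-groupoid of spaces over $B$, whose fibre at
$\pi\colon B'\to B$ is $\Map^\otimes(\Bord^{\theta\pi}_{d,k},\cD)$.
\end{thm}

If $\cD$ is the infinite loop space of a connective spectrum $A$, as in
Dijkgraaf--Witten theory, then Schommer-Pries's theorem \cite{SP24}
identifies this fibre with $\Map(\tau_{\ge0}\Sigma^kMT(\theta\pi),A)$, where
$MT(\theta\pi)$ is the Thom spectrum of $-\pi^*\xi$.

\subsection{Non-Extended Theories}
When $k=1$, manifolds can only be cut along closed hypersurfaces, and so
cannot in general be cut into discs. The answer now depends on the setting.

\begin{thm}\label{thm:nonext}\
\begin{enumerate}[(i)]
\item If $\cC$ is stable and $B$ is $BO(d)$ or $BSO(d)$, then the conclusion
of Theorem~\ref{thm:main} also holds for $k=1$, in every dimension $d$.
\item If $\cC$ is the category of finite sets, there is a symmetric monoidal
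functor $\Bord^{\mathrm{fr}}_{2,1}\to\Span_1(\cC)$ that is not a
$\sigma$-model.
\end{enumerate}
\end{thm}

Thus an oriented non-extended theory valued in spans of spectra is a twisted
cohomology theory, while the hypothesis on $k$ in Theorem~\ref{thm:main}
cannot simply be dropped. We do not know whether it can be dropped when
$d\ge3$.

\subsection{Related Work}
For $k=d$, Theorem~\ref{thm:main} is the answer predicted by the Cobordism
Hypothesis; see \cite[\S3.2]{Lur}, \cite[Remark 12.7]{Hau} and \cite{JF}.
Lurie \cite{Lur} sketched a proof of that hypothesis, Ayala and Francis
\cite{AF17} gave a conditional one, and Grady and Pavlov \cite{GP} have
posted a proof of a geometric version. A reader who accepts it should regard
our case $k=d$ as a direct proof of an expected statement. To our knowledge,
the cases $k<d$ and Theorem~\ref{thm:nonext} are new even for such a reader.
The functor from bordisms to cospans of spaces that underlies the
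$\sigma$-models is due to Calaque, Haugseng and Scheimbauer \cite{CHS}. The
passage to local systems follows the outline in
\cite[Propositions 3.2.6 and 3.2.7]{Lur}.

Functors into $\Span_1(\cC)$ are known to be governed by twisted arrow
categories \cite{HHLN}. G\"odicke, Ho and Stern \cite{GHS} give a
description for all $k$ by barycentric subdivision, and Riva \cite{Riv}
models higher categories by cospans with the Cobordism Hypothesis in view.
Proposition~\ref{propn:cells} is an easy symmetric monoidal statement of the
same kind. Our $\infty$-category of cells is a relative of the twisted
2-cell category of Harpaz, Nuiten and Prasma \cite{HNP}. As far as we
recall, the idea of comparing such categories with manifolds and embeddings
appears in announced work of Harpaz and Nuiten on an infinitesimal tangle
hypothesis. Our main technical contribution is the computation of mapping
spaces in Theorem~\ref{thm:maps}.

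The use of adjoints to move to endomorphisms of the unit also underlies the
unfolding of \cite[\S3.3]{Lur} and \cite{HN}. Our induction on handles is
modelled on the characterization of factorization homology in \cite{AF15}.
Reduction along circles followed by surgery was used by Schommer-Pries
\cite{SP18} to detect invertibility; framed surfaces are exceptional there
too.

\subsection{Overview}
After some recollections in \S\ref{sec:background}, we attach in
\S\ref{sec:cells} to any symmetric monoidal $(\infty,k)$-category $\cB$ an
$\infty$-category $\cT(\cB)$ of cells, on which classical theories are
presheaves. In \S\ref{sec:maps} we compute the maps in $\cT(\cB)$ out of a
cell with trivial source. For bordisms, \S\ref{sec:discs} deduces that maps
out of a disc are embeddings, so that every theory maps canonically to a
$\sigma$-model. In \S\ref{sec:class} we show that this map is an
equivalence. Local systems are treated in \S\ref{sec:local}, and
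non-extended theories in \S\ref{sec:nonext}.

\section{Background and Notation}\label{sec:background}

In this section we list the facts about $\infty$-categories, spans and
bordisms on which the proofs rely.

\subsection{$\infty$-Categories}
We write $\cS$ for the $\infty$-category of spaces and $\iota\cA$ for the
underlying $\infty$-groupoid of $\cA$. We regard $\infty$-categories as
complete Segal spaces, and denote by $L$ the left adjoint to their inclusion
into simplicial spaces. The twisted arrow $\infty$-category is given by
\[ \Map([n],\Tw\cA)=\Map(\epsilon[n],\cA),\qquad
   \epsilon[n]:=[n]^\op\star[n], \]
so that $\Tw\cA\to\cA^\op\times\cA$ is the left fibration for the mapping
space functor.

Coinitial functors are those left orthogonal to left fibrations. They are
closed under colimits of arrows and under products with a fixed
$\infty$-category. If $\cA$ has an initial object, a functor out of $\cA$ is
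coinitial if and only if it preserves it. See \cite[\S4.1.1]{HTT} and
\cite{AF20}.

\begin{lemma}\label{lem:left}
Let $P\to Y$ be a map of simplicial spaces such that the initial vertex
gives equivalences $P_n\simeq P_0\times_{Y_0}Y_n$. Then $LP\to LY$ is a left
fibration, with the same fibres as $P_0\to Y_0$.
\end{lemma}
\begin{proof}
Write $Y$ as a colimit of simplices. The pullback of $P$ to each $\Delta^n$
is a left fibration over $[n]$. By straightening, these are the pullbacks of
one left fibration $\mathcal E\to LY\simeq\colim[n]$. Colimits of simplicial
spaces are universal, and pullback along a left fibration preserves colimits
of $\infty$-categories \cite{AF20}. Hence
$LP\simeq\colim(\mathcal E\times_{LY}[n])\simeq\mathcal E$.
\end{proof}

\subsection{Iterated Spans}\label{subsec:spans}
Put $\cO:=\Fin_*\times(\Delta^\op)^k$. We view a symmetric monoidal $k$-fold
Segal space as a functor $\cB\colon\cO\to\cS$; the complete ones are the
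symmetric monoidal $(\infty,k)$-categories. We write
$\Omega\cB:=\cB(\one,\one)$.

For $J=(S,[n_1],\dots,[n_k])\in\cO$, let $\Sigma^J$ be the poset of tuples
consisting of a subset of $S\setminus\{*\}$ and a non-empty subinterval of
each $[n_i]$, ordered by reverse inclusion. It is contravariant in $J$. A
functor $\Sigma^J\to\cC$ is \emph{Cartesian} if, in each variable
separately, it takes finite disjoint unions of subsets to products and the
unions $[a,c]=[a,b]\cup_{\{b\}}[b,c]$ to pullbacks. Let $\SPAN_k(\cC)(J)$ be
the space of Cartesian functors.

The inclusion of $k$-fold into $k$-uple Segal spaces has a right adjoint
\cite[Proposition 4.12]{Hau}. Applying it for each $S$ gives
$\Span_k(\cC)$, so that
\begin{equation}\label{eq:SPAN}
\Map^\otimes(\cB,\Span_k(\cC))\simeq\Map_{\Fun(\cO,\cS)}(\cB,\SPAN_k(\cC)).
\end{equation}
This symmetric monoidal structure agrees with the one in \cite[\S12]{Hau}.
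Indeed, $\infty$-categories with finite limits form a semiadditive
$\infty$-category, so the product-preserving functor $\Span_k$ lifts
uniquely to commutative monoids \cite[\S2]{GGN}. We use two further results
of \cite[\S8 and \S12]{Hau}:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\Span_k(\cC)$ is complete, and
$\Omega\Span_k(\cC)\simeq\Span_{k-1}(\cC)$.
\item\label{S2} An object $Y$ is self-dual, with coevaluation
$*\leftarrow Y\xrightarrow{\Delta}Y\times Y$. For $k\ge2$, a span
$A\leftarrow Y\to A'$ has its reverse as a right adjoint, with unit
$A\leftarrow Y\xrightarrow{\Delta}Y\times_{A'}Y$.
\end{enumerate}

\subsection{Bordisms}
Following \cite[\S2.2]{Lur} and \cite{CS}, we take $\Bord^\theta_{d,k}$ to
be the completion of an $\cO$-diagram of simplicial sets
$\PBord^\theta_{d,k}$. A vertex of $\PBord^\theta_{d,k}(J)$ is an embedded
$d$-dimensional $\theta$-manifold, proper over an open box in $\mathbb R^k$,
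with $n_i+1$ thickened and suitably transverse cuts in the $i$th direction,
and with its components labelled by $S\setminus\{*\}$. Higher simplices are
bundles of such data. Morphisms of $\cO$ repeat or forget cuts, merge or
forget labels, and discard what lies outside the remaining cuts and labels.

We need only the following standard properties; for the first three see
\cite[\S\S5--9]{CS}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} A simplex $x$ of $\PBord^\theta_{d,k}(J)$ and an element
$\sigma\in\Sigma^J$ determine an open subbundle $M_{x,\sigma}$, the part
with the labels and between the cuts selected by $\sigma$. These are
compatible with the operators in $x$, and the unions in the definition of a
Cartesian functor give the corresponding open covers.
\item\label{B2} For parallel $(k-1)$-morphisms $f$ and $g$, the space of
$k$-morphisms $f\to g$ classifies bundles of compact $d$-dimensional
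$\theta$-manifolds with corners whose boundary is identified with the one
prescribed by $f$ and $g$. These bundles are those of \ref{B1} with open
collars removed. Composition is gluing, and the tensor product is disjoint
union.
\item\label{B3} $\Omega\Bord^\theta_{d,k}\simeq\Bord^\theta_{d,k-1}$, by an
equivalence that preserves the underlying manifolds.
\item\label{B4} Every object $N$ has a dual, and for $k\ge2$ every
1-morphism $N\colon\emptyset\to P$ has a right adjoint. The coevaluation,
respectively the unit, has underlying manifold $N\times I$.
\end{enumerate}
Property \ref{B4} is an elementary part of the fact that bordism categories
have duals \cite[\S2.3]{Lur}. The unit and counit are $N\times I$ with two
different decompositions of its boundary, and both triangle composites are
cylinders. To obtain the $\theta$-structures, identify one of these
composites with $\id_N$ and restrict its structure to the pieces. Then one
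triangle identity holds and the other composite is invertible, which
suffices.

\section{The $\infty$-Category of Cells}\label{sec:cells}

In this section we describe the symmetric monoidal functors
$\cB\to\Span_k(\cC)$ as presheaves on an $\infty$-category. Here $\cB$ is
any symmetric monoidal $k$-fold Segal space.

We point the set $\Delta^1_n=\Hom([n],[1])$ by the constant map $0$. Its
other elements are $e_0,\dots,e_n$, where $e_i(t)=1$ if and only if
$t\ge i$.

\begin{defn}
Let $T\cB$ be the simplicial space
\[ (T\cB)_n:=\cB(\Delta^1_n,\epsilon[n],\dots,\epsilon[n]). \]
The \emph{$\infty$-category of cells} of $\cB$ is $\cT(\cB):=L(T\cB)$.
\end{defn}

The vertices of $T\cB$ are the $k$-morphisms of $\cB$, which we call
\emph{cells}. An edge leads from a cell to a larger one, obtained by
composing on both sides in every direction and tensoring with another cell.
Morphisms of lower dimension are regarded as cells by taking identities.

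For the corepresentable functor $h_J=\Hom_{\cO}(J,-)$, the same formula
gives
\[ (Th_J)_n=\Hom_{\Fin_*}(S,\Delta^1_n)\times
   \prod_i\Hom(\epsilon[n],[n_i]). \]
An element is an increasing chain of subsets together with $k$ increasing
chains of intervals. Thus $Th_J$ is the nerve of $(\Sigma^J)^\op$, naturally
in $J$, and each point of $\cB(J)$ gives a functor
$\Sigma^J\to\cT(\cB)^\op$. We call $F\colon\cT(\cB)^\op\to\cC$
\emph{Cartesian} if its composites with all these functors are Cartesian,
and write $\Fun^\Cart(\cT(\cB)^\op,\cC)$ for the full subcategory of such
$F$.

\begin{propn}\label{propn:cells}
There is a natural equivalence
\[ \Map^\otimes(\cB,\Span_k(\cC))\simeq\iota\Fun^\Cart(\cT(\cB)^\op,\cC). \]
If $Z$ corresponds to $F$, then $F(\mu)$ is the apex of the iterated span
$Z(\mu)$.
\end{propn}
\begin{proof}
The functor $L\circ T$ preserves colimits in $\Fun(\cO,\cS)$ and takes $h_J$
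to $(\Sigma^J)^\op$. Hence functors $\cT(\cB)^\op\to\cC$ are the same as
maps from $\cB$ to $J\mapsto\Map(\Sigma^J,\cC)$. Such a map lands in the
subfunctor $\SPAN_k(\cC)$ exactly when the functor is Cartesian. Now apply
\eqref{eq:SPAN}.
\end{proof}

In particular, a Cartesian functor satisfies
\begin{equation}\label{eq:glue}
F(\one)\simeq *,\qquad F(\mu\otimes\nu)\simeq F(\mu)\times F(\nu),\qquad
F(\nu\circ_\gamma\mu)\simeq F(\mu)\times_{F(\gamma)}F(\nu),
\end{equation}
where $\circ_\gamma$ is composition along a morphism $\gamma$ of any
dimension below $k$.

\begin{lemma}\label{lem:initial}
The unit $\one$ is an initial object of $\cT(\cB)$.
\end{lemma}
\begin{proof}
Each $a\in\Delta^1_n$ gives a pointed endomorphism $\min(a,-)$ of
$\Delta^1_n$. These are natural in $[n]$ and so define a map
$\Delta^1\times T\cB\to T\cB$. At the vertex $1$ it is the identity, and at
the vertex $0$ it factors through $\cB(*,-)\simeq *$. We obtain a natural
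transformation from the constant functor at $\one$ to the identity. Its
component at $\one$ is the identity, so $\one$ is initial.
\end{proof}

The tensor product of $\cB$ induces one on $\cT(\cB)$, and so
Lemma~\ref{lem:initial} provides canonical morphisms $\mu\to\nu\otimes\mu$.
By the proof, this morphism is the edge that has $\mu$ at the label $e_0$
and $\nu$ at the label $e_1$, and is degenerate in the other variables.

\section{Maps out of Closed Cells}\label{sec:maps}

Since $T\cB$ is not a Segal space, its edges only generate the morphisms of
$\cT(\cB)$. In this section we show that the morphisms out of certain cells
nevertheless have a simple description. We assume that $\cB$ is complete,
and let
\[ \cA:=\cB(\Delta^1_0,[1],\dots,[1],\bullet) \]
be the symmetric monoidal $\infty$-category of $(k-1)$-morphisms and
$k$-morphisms of $\cB$. Degeneracies in the remaining variables give a
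functor $\Tw\cA\to\cT(\cB)$.

\begin{defn}
A cell is \emph{closed} if it is a morphism $\delta\colon\one\to s$ of
$\cA$, or equivalently a morphism out of the unit in $\Omega^{k-1}\cB$.
Given also a cell $\mu\colon f\to g$, let $E(\delta,\mu)$ be the fibre at
$\mu$ of
\[ (f\otimes\delta)^*\colon\Map_\cA(f\otimes s,g)\to\Map_\cA(f,g). \]
\end{defn}

A point $\beta\in E(\delta,\mu)$ gives a morphism $f\otimes\delta\to\mu$ in
$\Tw\cA$, and hence a composite
\begin{equation}\label{eq:comp}
\delta\longrightarrow f\otimes\delta\longrightarrow\mu
\qquad\text{in }\cT(\cB).
\end{equation}

\begin{thm}\label{thm:maps}
For a closed cell $\delta$ and any cell $\mu$, the construction
\eqref{eq:comp} is an equivalence
$E(\delta,\mu)\xrightarrow{\sim}\Map_{\cT(\cB)}(\delta,\mu)$.
\end{thm}

We will assemble the spaces $E(\delta,\mu)$ into a left fibration and show
that it has an initial object. Put
\[ \cA_n:=\cB(\Delta^1_n,\epsilon[n],\dots,\epsilon[n],\bullet). \]
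This is a simplicial symmetric monoidal $\infty$-category with $\cA_0=\cA$.
Let $\delta_n\colon\one\to s_n$ be the image of $\delta$ under the
degeneracy $\cA_0\to\cA_n$. Let $\cP_n\to\cA_n^\op\times\cA_n$ be the
pullback of $\Tw\cA_n$ along $(f,g)\mapsto(f\otimes s_n,g)$. There are
functors
\[ \Tw\cA_n\xrightarrow{\ j_n\ }\cP_n\xrightarrow{\ p_n\ }\Tw\cA_n, \]
\[ j_n(\alpha\colon f\to g)=(f,\alpha\otimes s_n),\qquad
   p_n(f,\beta)=\beta\circ(f\otimes\delta_n). \]
More precisely, $j_n$ is induced by $\Tw(-\otimes s_n)$, and $p_n$ is
transport in the left fibration $\Tw\cA_n$ along the natural transformation
$(f\otimes s_n,g)\to(f,g)$ given by $\delta_n$. The morphism
$\id_{s_n}\to\delta_n$ of $\Tw\cA_n$ provides such a transport
$\alpha\otimes s_n\to\alpha\otimes\delta_n$, so
$p_nj_n\simeq-\otimes\delta_n$. As lifts in a left fibration are unique, all
of this is natural in $[n]$.

The \emph{diagonal} of a simplicial $\infty$-category $\mathcal X_\bullet$
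is the simplicial space $[n]\mapsto\Map([n],\mathcal X_n)$. The diagonal of
$\Tw\cA_\bullet$ is $T\cB$. Writing $P$ for that of $\cP_\bullet$, we get
\[ \cT(\cB)\xrightarrow{\ j\ }LP\xrightarrow{\ p\ }\cT(\cB),\qquad
   pj\simeq-\otimes\delta. \]

\begin{lemma}\label{lem:p}
The functor $p$ is a left fibration with fibre $E(\delta,\mu)$ at $\mu$.
\end{lemma}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:left}. The initial vertex map
factors as $\Map([n],\cP_n)\to\iota\cP_n\to\iota\cP_0$, and likewise for
$T\cB$. Each $p_n$ is a map between left fibrations over
$\cA_n^\op\times\cA_n$, hence itself a left fibration. The first of the two
resulting squares is therefore a pullback. For the second, let
$v\colon\cA_n\to\cA_0$ be induced by the initial vertex. We must show that
$E(\delta_n,\mu)\to E(\delta,v\mu)$ is an equivalence for every morphism
$\mu$ of $\cA_n$.

The Segal conditions express $\cA_n$ as a limit indexed by the pairs
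$(e_i,c)$, where $c$ is a product of vertices and elementary edges in the
grid $\epsilon[n]^{\times(k-1)}$. The term at $(e_i,c)$ is $\cA$ if $c$ has
top dimension and is an $\infty$-groupoid otherwise. The functor $v$ is the
projection to $(e_0,c_0)$, where $c_0$ is the product of the middle edges.

The image of $\delta_n$ is $\delta$ at $(e_0,c_0)$ and is invertible at
every other index. Indeed, for $i>0$ it is the identity of the unit. For
$i=0$ and $c\ne c_0$, some factor of $c$ is sent to a vertex by
$\epsilon[n]\to\epsilon[0]=[1]$, so the image comes from an
$\infty$-groupoid.

Thus $E(\delta_n,\mu)$ is the limit of a diagram of spaces that are
contractible except at $(e_0,c_0)$. This index receives no arrows from the
others, so the limit is the term at this index, namely $E(\delta,v\mu)$.
\end{proof}

\begin{lemma}\label{lem:j}
The functor $j$ is coinitial.
\end{lemma}
\begin{proof}
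The functor $j_n$ is a morphism of coCartesian fibrations over $\cA_n^\op$:
on both sides, the coCartesian morphisms are those that are invertible on
the target $g$. On the fibres at $f$ it is the functor
$(\cA_n)_{f/}\to(\cA_n)_{f\otimes s_n/}$, which preserves initial objects
and so is coinitial. The source of a coCartesian fibration is naturally a
colimit of products of its fibres with slices of the base
\cite[Theorem 7.4]{GHN}. Hence $j_n$ is coinitial.

By the co-Yoneda lemma, $L$ takes the diagonal of $\mathcal X_\bullet$ to
the coend $\int^{[n]}[n]\times\mathcal X_n$. So $j$ is a colimit of the
coinitial functors $[m]\times j_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
By Lemmas~\ref{lem:initial} and~\ref{lem:j}, $j(\one)$ is an initial object
of $LP$. It lies over $\delta$, so by Lemma~\ref{lem:p} the left fibration
$p$ is corepresented by $\delta$. The resulting equivalence
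$E(\delta,\mu)\simeq\Map(\delta,\mu)$ takes $\beta$ to the image under $p$
of the unique morphism $j(\one)\to(f,\beta)$. Since $j_0(\id_f)$ is initial
in the fibre of $\cP_0$ at $f$, this morphism factors, naturally in $\beta$,
as $j(\one)\to j(\id_f)\to(f,\beta)$. Its image under $p$ is
\eqref{eq:comp}.
\end{proof}

\section{Discs and $\sigma$-Models}\label{sec:discs}

In this section we identify the $\sigma$-models with the presheaves on
$\cT:=\cT(\Bord^\theta_{d,k})$ that are right Kan extended from discs. Any
$1\le k\le d$ is allowed. We first need the functor that takes a cell to its
underlying space, which is a form of the construction in \cite{CHS}.

Abbreviate $\PBord^\theta_{d,k}$ to $\PBord$. This is the colimit of the
functors $h_J$ over the ordinary category of all simplices $x$ of all the
$\PBord(J)$. Hence $\cT(\PBord)\simeq\colim_x(\Sigma^J)^\op$, which is the
localization of the ordinary category of pairs $(x,\sigma)$ at its
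coCartesian morphisms. By \ref{B1}, $(x,\sigma)\mapsto M_{x,\sigma}$ is a
functor from this category to topological spaces over $B$. It takes a
coCartesian morphism to the base change of a fibre bundle along a map of
simplices, and so to a homotopy equivalence. We obtain a functor
$\cT(\PBord)\to\cS_{/B}$.

As a presheaf with values in $(\cS_{/B})^\op$ this functor is Cartesian,
because a cover by two open sets is a homotopy pushout. By
Proposition~\ref{propn:cells} and \ref{S1} it extends uniquely to a
Cartesian functor on the completion, which we denote by
\[ U\colon\cT\to\cS_{/B}. \]
Its values are homotopy types of compact manifolds, so they are finite.

For $X\colon B\to\cC$, the functor $\Gamma(-,X)$ takes finite colimits of
finite spaces over $B$ to limits. Therefore $\Gamma(U(-),X)$ is Cartesian,
and we define $Z_X$ to be the corresponding field theory.

By \ref{B2} and \ref{B3}, a closed cell is a compact $d$-dimensional
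$\theta$-manifold $K$, viewed as a bordism $\emptyset\to\partial K$. We call
it a \emph{disc} if $K$ is diffeomorphic to $D^d$.

\begin{propn}\label{propn:disc}
If $\delta$ is a disc and $\mu$ is any cell, then
\[ U\colon\Map_\cT(\delta,\mu)\to\Map_{\cS_{/B}}(U\delta,U\mu) \]
is an equivalence.
\end{propn}
\begin{proof}
Let $(D,\ell_D)$ and $(W,\ell_W)$ be the $\theta$-manifolds underlying
$\delta$ and $\mu\colon f\to g$. By Theorem~\ref{thm:maps} we may replace
the source by $E(\delta,\mu)$. Completion does not change the spaces of
$k$-morphisms, so we may compute this space and the morphisms
\eqref{eq:comp} in $\PBord$.

Since $f\otimes\delta$ is the identity on the boundary of $f$, the space
$E(\delta,\mu)$ is a fibre of a map between two of the moduli spaces in
\ref{B2}. This map glues $D$ to a bordism from $f\amalg\partial D$ to $g$.
Gluing identifies bundles of such bordisms with bundles of bordisms from $f$
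to $g$ equipped with a fibrewise structure-preserving embedding of $D$ in
the interior. The inverse deletes the open disc, which leaves a bundle by
the isotopy extension theorem.

Restriction of $\theta$-structures to an embedded disc is a fibration. It
follows that $E(\delta,\mu)$ is the homotopy fibre at $\ell_D$ of
\[ \mathrm{Emb}(D,\operatorname{int}W)\to\mathrm{Bun}(TD,\xi),\qquad
   e\mapsto e^*\ell_W. \]
The functor $U$ takes the family \eqref{eq:comp} to the family of inclusions
$D\subseteq(f\times I)\amalg D\subseteq W$. So the map in question is the
forgetful map to the homotopy fibre of $\Map(D,W)\to\Map(D,B)$. Evaluating
at the centre of $D$ identifies it with the map on horizontal homotopy
fibres in the square of frame bundles
\[ \begin{array}{ccc}
\mathrm{Fr}(TW)&\longrightarrow&\mathrm{Fr}(\xi)\\
\downarrow&&\downarrow\\
W&\longrightarrow&B.
\end{array} \]
This square is a homotopy pullback.
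\end{proof}

\begin{cor}\label{cor:kan}
The full subcategory of discs in $\cT$ is equivalent to $B$. If
$i\colon B\to\cT^\op$ is its inclusion, then every $X\colon B\to\cC$ has a
right Kan extension, given by $i_*X\simeq\Gamma(U(-),X)$. Hence there is an
adjunction
\[ i^*:\Fun^\Cart(\cT^\op,\cC)\rightleftarrows\Fun(B,\cC):i_* \]
in which $i_*$ is fully faithful.
\end{cor}
\begin{proof}
By Proposition~\ref{propn:disc}, $U$ is fully faithful on discs. Its image
consists of all contractible spaces over $B$, and these form a copy of $B$.
The same proposition identifies the restricted Yoneda functor
$\cT\to\Fun(B^\op,\cS)\simeq\cS_{/B}$ with $U$. The pointwise formula for
$i_*X(\mu)$ is therefore the finite limit $\Gamma(U\mu,X)$. We have seen
that this functor is Cartesian, and $i_*$ is fully faithful because $i$ is.
\end{proof}

\section{The Classification of Extended Theories}\label{sec:class}

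In this section we prove Theorem~\ref{thm:main}. In view of
Corollary~\ref{cor:kan}, what remains is the following statement.

\begin{propn}\label{propn:cons}
Suppose $k\ge2$ or $d=1$. A natural transformation between Cartesian
functors $\cT^\op\to\cC$ is an equivalence if it is one on discs.
\end{propn}

We first show that bending the source of a cell over to its target does not
change the value of a theory.

\begin{lemma}\label{lem:bend}
Let $F$ be a Cartesian functor on $\cT(\cB)^\op$ and let $\mu$ be a cell.
\begin{enumerate}[(i)]
\item Suppose the source object $x$ of $\mu$ is dualizable. Then
$\mu':=(x^\vee\otimes\mu)\circ\mathrm{coev}_x$ has source object $\one$, and
$F(\mu')\simeq F(\mu)$.
\item Suppose $\mu$ lies in $\Omega^j\cB$, where $0\le j\le k-2$, and that
its source 1-morphism there has the form $f\colon\one\to y$ and has a right
adjoint $f^R$ with unit $\eta$. Then $\mu':=(f^R\mu)\circ\eta$ lies in
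$\Omega^{j+1}\cB$, has source object $\one$ there, and
$F(\mu')\simeq F(\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The claims about sources are immediate. In (ii), two applications of
\eqref{eq:glue} give
\[ F(\mu')\simeq F(\eta)\times_{F(f)\times_{F(y)}F(f^R)}
   \bigl(F(\mu)\times_{F(y)}F(f^R)\bigr)
   \simeq F(\eta)\times_{F(f)}F(\mu). \]
The functor $\Omega^j\cB\to\Span_{k-j}(\cC)$ determined by $F$ takes $\eta$
to the unit of an adjunction. By the uniqueness of adjoints this is
equivalent to the unit in \ref{S2}, so $F(\eta)\to F(f)$ is an equivalence.
In (i) we similarly have
$F(\mu')\simeq F(\mathrm{coev}_x)\times_{F(x)}F(\mu)$, and
$F(\mathrm{coev}_x)\to F(x)$ is an equivalence by \ref{S2}.
\end{proof}

\begin{cor}\label{cor:closed}
For any $k\ge1$, a natural transformation $\phi$ between Cartesian functors
$\cT^\op\to\cC$ is an equivalence if it is one on closed cells.
\end{cor}
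\begin{proof}
View $\phi$ as a Cartesian functor to $\Fun([1],\cC)$. By \ref{B3} and
\ref{B4} we can apply to any cell $\mu$ first Lemma~\ref{lem:bend}(i) and
then (ii) for $j=0,\dots,k-2$. The result is a closed cell $\hat\mu$ such
that the arrows $\phi_{\hat\mu}$ and $\phi_\mu$ are equivalent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:cons}]
Call a cell \emph{good} if the transformation is invertible there. By
\eqref{eq:glue}, finite disjoint unions of good cells are good, and so is a
composite of two good cells along a good morphism. As in the previous proof,
the operations of Lemma~\ref{lem:bend} preserve and reflect goodness. We
must show that every closed cell is good.

If $d=1$, it is enough to consider a circle, which is a composite of two
arcs along a 0-manifold. Lemma~\ref{lem:bend}(i) turns each of these three
cells into a disjoint union of discs, so the circle is good.

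Now let $k\ge2$. We work in
$\Omega^{k-2}\Bord^\theta_{d,k}\simeq\Bord^\theta_{d,2}$. Consider a
2-morphism $W\colon A\to A'$ between 1-morphisms $\emptyset\to P$. By
\ref{B4}, the closed cell $(A^RW)\circ\eta$ is obtained from $W$ by
attaching an external collar along the part $A\cup(P\times I)$ of its
boundary. Up to diffeomorphism and homotopy of the $\theta$-structure, it is
thus $W$ with its corners rounded. So $W$ is good if and only if its
rounding is.

We show by induction on $q$ that a compact manifold $K$ with a handle
decomposition of index at most $q$ is good for every $\theta$-structure. For
$q=0$ it is a disjoint union of discs. For $q\ge1$ we use a second
induction, on the number of $q$-handles. We may assume that $K$ is obtained
from $K'$ by attaching a $q$-handle, and that $K'$ is good for every
$\theta$-structure.

The attaching region is a neatly embedded hypersurface
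$N\cong S^{q-1}\times D^{d-q}$ that separates $K$. Put $P=\partial N$ and
choose a bicollar of $P$ in $\partial K$, so that
\[ \partial K=A\cup(P\times[0,2])\cup A',\qquad \partial N=P\times\{1\}. \]
Introduce corners along $P\times\{0,2\}$, and deform the $\theta$-structure
to be a product on $P\times[0,2]$. This presents $K$ as the rounding of a
composite
\[ A\xrightarrow{\ W_1\ }N\xrightarrow{\ W_2\ }A' \]
of 2-morphisms between 1-morphisms $\emptyset\to P$.

The roundings of $W_1$ and $W_2$ are $K'$ and a disc. The rounding of
$\id_N$ is $S^{q-1}\times D^{d-q+1}$, which has a handle decomposition of
index at most $q-1$. All three cells are therefore good, and hence so are
$W_2\circ W_1$ and $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For Cartesian $F$, the unit $F\to i_*i^*F$ of Corollary~\ref{cor:kan} is an
equivalence on discs, and so is an equivalence by
Proposition~\ref{propn:cons}. Thus $i_*$ is an equivalence of
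$\infty$-categories $\Fun(B,\cC)\simeq\Fun^\Cart(\cT^\op,\cC)$. Pass to
underlying $\infty$-groupoids and apply Proposition~\ref{propn:cells}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For framings $B$ is contractible, and $Z_X$ takes the point to $X$. This
gives the first claim of (i). For the second we argue as in
\cite[Remark 12.7]{Hau}. The equivalence $X\mapsto Z_X$ factors through the
space of unoriented theories, by taking constant functors on $BO(d)$. Since
forgetting the framing is $O(d)$-invariant, this equivalence is equivariant
for the trivial action on $\iota\cC$.

The restriction map in (ii) is $\Omega^{d-k}$. By \ref{B3} it is compatible
with the functors $U$, so it takes $Z_X$ to $Z_X$, naturally in $X$. Now
apply Theorem~\ref{thm:main} to both sides.
\end{proof}

\section{Theories with Local Systems}\label{sec:local}

In this section we deduce Theorem~\ref{thm:local}. We start by recalling the
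construction of \cite[\S6]{Hau}, to which we add the variable in $\Fin_*$.

Let $\widehat\Sigma\subseteq\Fun([1],\cO)$ be the full subcategory of inert
morphisms, that is, of restrictions to a subset of the labels and to
subintervals. The source functor $\widehat\Sigma\to\cO$ is the Cartesian
fibration for $J\mapsto\Sigma^J$; let $\Pi$ be the target functor. If
$\mathcal Q\to\cO$ is the coCartesian fibration for
$J\mapsto\Fun(\Sigma^J,\cS)$, then by \cite[Proposition 7.3]{GHN}
\begin{equation}\label{eq:Q}
\Fun_{/\cO}(\cY,\mathcal Q)\simeq\Fun(\cY\times_\cO\widehat\Sigma,\cS)
\end{equation}
for every $\cY\to\cO$. In particular, $\cD\circ\Pi$ defines a section of
$\mathcal Q$ whose values are Cartesian functors. To obtain
$\Span_k(\cS;\cD)$, one forms the fibrewise slice of the Cartesian functors
over this section, passes to the underlying left fibration, and applies the
right adjoint of \S\ref{subsec:spans}.

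The variable $S\in\Fin_*$ gives the symmetric monoidal structure. In
\cite[\S13]{Hau} this is defined by delooping instead. The equivalences used
there involve only the first simplicial variable and are natural in $S$, so
the two structures agree by the Eckmann--Hilton argument.

Let $q\colon\cY\to\cO$ be the left fibration for a symmetric monoidal
$k$-fold Segal space $\cB$. Then
$\widehat\cY:=\cY\times_\cO\widehat\Sigma$ is the $\infty$-category of inert
morphisms in $\cY$. By \eqref{eq:Q}, a symmetric monoidal functor
$Z\colon\cB\to\Span_k(\cS)$ gives a functor
$\widehat F\colon\widehat\cY\to\cS$. Put $F_0(y):=\widehat F(\id_y)$; this
is the value of the theory on the total composite of $y$. Define
$\cB_Z:=q_!F_0$, so that
\[ \cB_Z(J)\simeq\colim_{y\in\cB(J)}F_0(y). \]

\begin{propn}\label{propn:lifts}
The space of symmetric monoidal lifts of $Z$ to $\Span_k(\cS;\cD)$ is
$\Map_{\Fun(\cO,\cS)}(\cB_Z,\cD)$.
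\end{propn}
\begin{proof}
A morphism in the fibrewise slice is coCartesian if its image in
$\mathcal Q$ is. So a lift is just a natural transformation over $\cO$ from
$\cY\to\mathcal Q$ to the section. By \eqref{eq:Q}, this is a map
$\widehat F\to\cD\circ q\circ t$, where $t\colon\widehat\cY\to\cY$ is the
target functor.

The functor $t$ has the fully faithful right adjoint $y\mapsto\id_y$, so
$t^*$ is fully faithful. The unit morphisms $(y\to y')\to\id_{y'}$ are
Cartesian for the source functor. They are inverted by $\widehat F$, because
$\cY\to\mathcal Q$ preserves coCartesian morphisms. Hence
$\widehat F\simeq t^*F_0$, and the space of lifts is
\[ \Map(t^*F_0,t^*q^*\cD)\simeq\Map(F_0,q^*\cD)\simeq\Map(q_!F_0,\cD).
   \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Forgetting the local systems and applying Theorem~\ref{thm:main} gives a map
to $\Map(B,\cS)\simeq\iota(\cS_{/B})$. Represent a point $X$ of the target
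by a fibration $\pi\colon B'\to B$. The fibre at $X$ is the space of lifts
of $Z_X$. Since $\Span_k(\cS;\cD)$ is complete \cite[\S9]{Hau}, we may
compute it using $\cB=\PBord^\theta_{d,k}$.

By the construction of $U$, the functor $F_0$ takes a $\theta$-manifold $M$
to the space of lifts of $M\to B$ along $\pi$, and morphisms of $\cO$ act by
restriction. A $\theta$-structure together with such a lift is a
$\theta\pi$-structure. Thus $\cB_{Z_X}\simeq\PBord^{\theta\pi}_{d,k}$, and
we conclude by Proposition~\ref{propn:lifts} and the completeness of $\cD$.
\end{proof}

\section{Non-Extended Theories}\label{sec:nonext}

In this section we take $k=1$ and prove Theorem~\ref{thm:nonext}. Handle
decompositions are no longer available, and in the stable case we use circle
actions in their place.

\subsection{Stable Targets}
In this subsection, either all manifolds and embeddings are oriented or none
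are. Let $\Mfd_d$ be the $\infty$-category of compact $d$-manifolds and
embeddings. We may equally use their interiors and open embeddings, which
makes products of manifolds functorial. A family of chains of bordisms
starting at $\emptyset$ is the same as a family of chains of nested compact
manifolds, so $\Mfd_d\simeq(\Bord_{d,1})_{\emptyset/}$.

\begin{defn}
A functor $H$ from $\Mfd_d$ to spectra is \emph{additive} if
$H(\emptyset)\simeq0$ and
\[ H(K)\simeq H(K_1)\amalg_{H(K_0)}H(K_2) \]
via the natural map whenever $K=K_1\cup K_2$ and $K_0=K_1\cap K_2$ is a
bicollar $N\times I$ of a \emph{closed}, possibly empty, hypersurface in the
interior of $K$, with $K_1$ and $K_2$ lying on its two sides.
\end{defn}

\begin{propn}\label{propn:add}
An additive functor that vanishes on $D^d$ is zero.
\end{propn}

For a compact $(d-1)$-manifold $M$, the inclusion of an arc in $S^1$ and the
rotation action give a map
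\[ \alpha_M\colon S^1_+\wedge H(M\times I)\to H(M\times S^1), \]
which is natural in $M\in\Mfd_{d-1}$.

\begin{lemma}\label{lem:alpha}
If Proposition~\ref{propn:add} holds in dimension $d$, then $\alpha_M$ is an
equivalence for every additive $H$ on $\Mfd_d$ and every $M$.
\end{lemma}
\begin{proof}
Let $H'$ be the left Kan extension of the restriction of $H$ to discs. As in
Corollary~\ref{cor:kan}, it is the composite of $\Mfd_d\to\cS_{/B}$ with a
colimit-preserving functor, so it is additive. The cofibre of $H'\to H$ is
additive and vanishes on discs, whence $H\simeq H'$. The claim holds for
$H'$ because $S^1\times M\times I\to M\times S^1$ is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propn:add}]
The case $d=1$ is clear, as a circle is the union of two arcs. If $N$ is a
closed $(d-1)$-manifold, then $H(N\times-)$ is additive on $\Mfd_1$. So
Lemma~\ref{lem:alpha} shows, in every dimension, that
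\begin{equation}\label{eq:closed}
\alpha_N\text{ is an equivalence for closed }N.
\end{equation}
We now let $d\ge2$ and argue by induction on $d$.

\emph{Step 1: $H(D^{d-1}\times S^1)\simeq0$ when $d=2$.}
Let $P$ be a pair of pants and let $C\subseteq P$ be a collar of two of its
boundary circles. Capping off these circles gives a disc, so additivity
shows that $H(C)\to H(P)$ is an equivalence.

In the torus $T=S^1\times S^1$, consider the annuli $A_1=S^1\times I$ and
$A_2=I\times S^1$. Let $T^\circ$ be the complement of a small open disc
disjoint from both. For either $i$ we have $T^\circ=A_i\cup_CP$, so
$H(A_i)\to H(T^\circ)$ is an equivalence. Hence the two maps
\[ u_i\colon\pi_*H(A_i)\to\pi_*H(T) \]
have the same image $V$.

Let $\rho$ be the operator of degree one on $\pi_*H(T)$ induced by rotation
of the second circle. This rotation preserves $A_2$, so $\rho V\subseteq V$.
On the other hand, \eqref{eq:closed} says that
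\[ \pi_nH(A_1)\oplus\pi_{n-1}H(A_1)\to\pi_nH(T),\qquad
   (x,y)\mapsto u_1x+\rho u_1y, \]
is an isomorphism. For any $y$ we can write $\rho u_1y=-u_1x$, and then
injectivity forces $y=0$. Thus $H(A_1)\simeq0$.

\emph{Step 2: $H(D^{d-1}\times S^1)\simeq0$ when $d\ge3$.}
The functor $H(S^{d-2}\times-)$ is additive on $\Mfd_2$. By the case of
surfaces and Lemma~\ref{lem:alpha}, $\alpha_{S^{d-2}\times I}$ is an
equivalence. Now $D^{d-1}$ is a retract of $S^{d-2}\times I$ in
$\Mfd_{d-1}$: include a small disc in a collar of the boundary of a large
one. So $\alpha_{D^{d-1}}$ is an equivalence, and its source is zero.

\emph{Step 3: products.}
The functor $H(-\times S^1)$ is additive on $\Mfd_{d-1}$, and it vanishes on
the disc by Steps 1 and 2. By induction it is zero. Then \eqref{eq:closed}
gives $H(N\times I)\simeq0$ for all closed $N$. Consequently $H$ turns
gluing along a closed hypersurface into a direct sum; in particular
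$H(S^d)\simeq0$. If $a+b=d$ and $b\ge1$, then $S^a\times D^b$ is a retract
of $S^a\times S^{b-1}\times I$, so $H(S^a\times D^b)\simeq0$ as well.

\emph{Step 4: surgery.}
By Step 3, a surgery on a closed manifold does not change the value of $H$
up to equivalence. So $H$ vanishes on closed manifolds that bound. For any
compact $K$, the double of $K$ bounds, and $H(K)$ is a summand of the value
of $H$ on the double. Hence $H(K)\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonext}(i)]
Let $F$ be Cartesian and let $G$ be the fibre of the unit $F\to i_*i^*F$.
Then $G$ is Cartesian and vanishes on discs. By Corollaries~\ref{cor:kan}
and~\ref{cor:closed}, it suffices to show that its restriction along
\[ \Mfd_d\simeq(\Bord_{d,1})_{\emptyset/}\to\Tw\Bord_{d,1}\to\cT \]
is zero.

Consider a decomposition $K=K_1\cup_{K_0}K_2$ as in the definition of
additivity. Write $\partial K_0=N_1\amalg N_2$, and let $W_i$ be the closure
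of $K_i\setminus K_0$, viewed as a bordism out of $N_i$. The square
\[ (\id_{N_1}\to W_1)\otimes(\id_{N_2}\to W_2) \]
in $\Tw\Bord_{d,1}$ is taken by $G$ to a product of two degenerate squares,
and so to a pullback. Precomposing its vertices with
$K_0\colon\emptyset\to N_1\amalg N_2$ yields the square formed by
$K_0,K_1,K_2,K$. By \eqref{eq:glue}, the image of the second square is the
base change of the image of the first along $G(K_0)\to G(N_1\amalg N_2)$. It
is therefore also a pullback.

It follows that for each $c\in\cC$ the mapping spectrum
$K\mapsto\mathrm{map}_\cC(G(K),c)$ is additive. It vanishes by
Proposition~\ref{propn:add}, and so $G(K)\simeq0$ for all $K$.
\end{proof}

\subsection{Framed Surfaces}
Our counterexample comes from an additive invariant of framed surfaces that
is never negative.

\begin{proof}[Proof of Theorem~\ref{thm:nonext}(ii)]
Let $W$ be a compact framed surface. For a boundary circle $c$ with its
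induced orientation, let $r(c)\in\mathbb Z$ be the rotation number of its
tangent vector relative to the framing. The Poincar\'e--Hopf theorem gives
$\sum_cr(c)=\chi(W)$. Define
\[ m(W):=\#\{c:r(c)=1\}-\#\{c:r(c)=-1\}-\chi(W). \]
Circles that are glued together have opposite rotation numbers. So $m$ is
additive under gluing and disjoint union, and it vanishes on cylinders. It
also vanishes on discs.

On a pair of pants the three rotation numbers sum to $-1$. If two of them
equal $-1$, the third equals $1$ and $m=0$. Otherwise at most one equals
$-1$, and $m\ge0$. Every compact oriented surface is glued from discs,
cylinders and pairs of pants, so $m(W)\ge0$ for all $W$.

The function that is $1$ if $m(W)=0$ and $0$ otherwise is therefore
multiplicative. It defines a symmetric monoidal functor from
$\Bord^{\mathrm{fr}}_{2,1}$ to the one-object category on the commutative
monoid $(\{0,1\},\cdot)$. This is the symmetric monoidal subcategory of
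$\Span_1(\cC)$ formed by the spans $*\leftarrow\emptyset\to*$ and
$*\leftarrow*\to*$.

The resulting theory takes discs to a point. Were it a $\sigma$-model, it
would take every surface to a point. But the planar framing of a pair of
pants can be changed by a map to $SO(2)$ so as to have rotation numbers
$(3,-2,-2)$. Then $m=1$, and the theory takes this surface to the empty set.
\end{proof}

\end{document}
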